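\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}

\title[Finite abelian groups acting on rationally connected varieties]{Finite abelian groups acting on rationally connected varieties: Beyond dimension three}
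\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite abelian group $G$ with invariant factors $e_1,e_2,\dots$, put $c(G)=\sum(1-1/e_i)$. Loginov proved that for $n\leq 3$, the group $G$ acts faithfully on a rationally connected $n$-fold if and only if $c(G)\leq n$. We prove this criterion in every dimension for products of a $p$-group and two arbitrary cyclic groups, for groups of rank at least $2n-1$, and for groups whose order has no prime divisor less than~$n$. Every such group that acts is of product type or of Calabi--Yau type. For an arbitrary finite abelian group, we obtain a necessary condition that links its different Sylow subgroups. The full criterion remains open for $n\geq 4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, the ground field is $\CC$. Our subject is the classification of finite abelian groups that act faithfully on a rationally connected variety of a given dimension $n$.

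For $n=1$, these are the cyclic groups and $(\ZZ/2)^2$. For $n=2$, the list was found by Blanc \cite{Bl07}. For $n=3$, Loginov \cite[Theorem~1.7]{Lo24} showed that such a group is of product type, or is of K3 type, or acts on a $G\QQ$-Fano threefold with empty anti-canonical system. Loginov, Pinardin and Zhang \cite{LPZ25} proved that the second case adds exactly four groups, and Loginov \cite{Lo26} recently proved that the third case adds none.

The outcome has a uniform description. Write a finite abelian group as
\[
G\simeq \ZZ/e_1\times\ZZ/e_2\times\cdots,\qquad e_{i+1}\mid e_i,
\]
where $e_i=e_i(G)$ equals $1$ when $i$ exceeds the rank of $G$. Thus $e_1(G)$ is the exponent of $G$. Following \cite{Lo26}, the \emph{complexity} of $G$ is
\[
c(G)=\sum_{i\geq 1}\Big(1-\frac{1}{e_i(G)}\Big).
\]

\begin{thm}[{\cite[Theorem~1.2]{Lo26}}]\label{thm-known}
For $n\leq 3$, a finite abelian group $G$ acts faithfully on a rationally connected variety of dimension $n$ if and only if $c(G)\leq n$.
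\end{thm}

The condition $c(G)\leq n$ is sufficient in every dimension \cite[Proposition~1.7]{Lo26}, so the problem is its necessity.

\begin{question}[{\cite[Question~1.8]{Lo26}}]\label{question}
Does $c(G)\leq n$ hold for every finite abelian group $G$ acting faithfully on a rationally connected variety of dimension $n$?
\end{question}

The proof for $n=3$ depends on the classifications of terminal threefold singularities and of finite groups acting on K3 surfaces. Neither has a known counterpart in higher dimensions. For arbitrary $n$, Koll\'ar and Zhuang \cite[Corollary~11]{KZ24} proved that the Sylow $p$-subgroup $G_p$ of $G$ has rank at most $pn/(p-1)$. This answers Question~\ref{question} for $G=(\ZZ/p)^r$. Other restrictions on $p$-groups were found by Haution \cite{Ha26}. These results treat one prime at a time. Our main result holds for all finite abelian groups in all dimensions, and it involves the different primes together.

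\begin{thm}\label{thm-main}
Let $X$ be a rationally connected variety of dimension $n\geq1$, and let $G\subset\Bir(X)$ be a finite abelian group. Then for every prime $p$,
\[
\Big(1-\frac1{e_1(G)}\Big)+\Big(1-\frac1{e_2(G)}\Big)+\sum_{i\geq3}\Big(1-\frac1{e_i(G_p)}\Big)\leq n.
\]
\end{thm}

For example, for $n\geq2$ the group $(\ZZ/6)^2\times(\ZZ/2)^{2n-3}$ does not act faithfully on a rationally connected $n$-fold, although each of its proper subgroups does.

For several classes of groups, we obtain a complete classification. To state it, we extend the terminology of \cite{Lo24} to dimension $n\geq 2$. A group is \emph{of product type} if it is isomorphic to $G_1\times G_2$, where $G_i$ acts faithfully on a rationally connected variety of dimension $n_i\geq1$ and $n_1+n_2=n$. A group $G$ is \emph{of Calabi--Yau type} if it acts faithfully on a $G\QQ$-Fano $n$-fold $X$ and preserves a prime divisor $S\in|-K_X|$ with canonical singularities and $K_S\sim 0$. For $n=3$, these are the product type and the K3 type of \cite{Lo24}. We also put
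\[
c'(G)=\sum_{i\geq 3}\Big(1-\frac{1}{e_i(G)}\Big).
\]

\begin{thm}\label{thm-classification}
Let $n\geq2$, and let $G$ be a finite abelian group that satisfies at least one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $G\simeq P\times\ZZ/a\times\ZZ/b$, where $P$ is a $p$-group and $a,b\geq1$ are arbitrary;
\item $c'(G_p)>n-2$ for some prime $p$;
\item the rank of $G$ is at least $2n-1$;
\item no prime less than $n$ divides $|G|$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $G$ acts faithfully on a rationally connected variety of dimension $n$;
\item $c(G)\leq n$;
\item $G$ is of product type or of Calabi--Yau type in dimension $n$.
\end{enumerate}
If these hold and $G$ is not of product type, then $G$ has rank $n+1$ and $\sum_{i=1}^{n+1}1/e_i(G)=1$.
\end{thm}

For these groups, Theorem~\ref{thm-classification} proves the higher-dimensional version of \cite[Theorem~1.7]{Lo24} proposed in the introduction of that paper, and it shows that the case of an empty anti-canonical system is not needed. There is also a local version.

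\begin{corollary}\label{cor-local}
Let $n\geq 2$, and let $G$ be as in Theorem~\ref{thm-classification}{\rm(a)}. Then $G$ acts faithfully, with a fixed point, on an $n$-dimensional variety with klt singularities if and only if $c(G)<n$.
\end{corollary}

We do not answer Question~\ref{question} in full. For instance, we do not decide whether $(\ZZ/6)^5$ acts faithfully on a rationally connected fourfold. Remark~\ref{rem-limits} explains where the method stops. Theorem~\ref{thm-known} is not used in our proofs.

\subsubsection*{Our approach}
The essential case is (b). Write $G=P\times H$ with $P=G_p$. The equivariant minimal model program and induction reduce us to the case where $X$ is a $G\QQ$-Fano variety.

In Section~\ref{sec-sheaves}, we study Euler characteristics of equivariant sheaves modulo $p$. We show that only certain $P$-invariant subvarieties, which we call admissible, contribute to them, and that every element of $H$ fixes an admissible subvariety pointwise. In Section~\ref{sec-terminal}, we bound abelian $p$-groups acting on a terminal singularity of any dimension. Under condition~(b), this bound excludes admissible subvarieties of codimension at least $2$. Hence every non-trivial element of $H$ fixes a divisor.

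If $H$ is not cyclic, the map $X\to X/H$ therefore has many branch divisors, and the anti-canonical class of $X/H$ is large. In Section~\ref{sec-fano}, we bound this class by a version modulo $p$ of the argument of Kobayashi and Ochiai \cite{KO73}. The only non-cyclic group that remains is $H=(\ZZ/2)^2$, and we treat it directly. The actions are constructed in Section~\ref{sec-product}, and the main results are deduced in Section~\ref{sec-proofs}.

\section{Preliminaries}
Varieties are irreducible and quasi-projective, and subvarieties are closed. For singularities of pairs, we follow \cite{KM98}. Boundaries are effective $\QQ$-divisors.

\subsection{Pairs and singularities}
Klt singularities are rational, and terminal varieties are smooth in codimension $2$; see \cite[Theorem~5.22 and Corollary~5.18]{KM98}. We use Kawamata--Viehweg vanishing in the following form.

\begin{thm}[{\cite[Theorem~1-2-5 and Remark~1-2-6]{KMM87}}]\label{thm-KV}
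Let $(Y,B)$ be a klt pair, $\pi\colon Y\to X$ a projective morphism, and $D$ a $\QQ$-Cartier Weil divisor such that $D-(K_Y+B)$ is $\pi$-ample. Then $R^i\pi_*\OOO_Y(D)=0$ for $i>0$.
\end{thm}

A projective klt pair $(X,B)$ is \emph{log Fano} if $-(K_X+B)$ is ample. In this case, $\mathrm H^i(X,\OOO_X)=0$ for $i>0$, and $X$ is rationally connected \cite{Zh06}.

\subsection{Mori fiber spaces}\label{subsec-mfs}
Let $G$ be a finite group. A \emph{$G\QQ$-Fano variety} is a terminal Fano variety $X$ with a faithful action of $G$ such that every $G$-invariant Weil divisor is $\QQ$-Cartier and numerically proportional to $K_X$.

Let $X$ be rationally connected and $G\subset\Bir(X)$. After regularizing the action and running the equivariant minimal model program \cite{BCHM10,Pr21}, we may assume that either $X$ is a $G\QQ$-Fano variety, or there is a $G$-equivariant fibration $X\to Z$ with $0<\dim Z<\dim X$ whose base and general fiber are rationally connected.

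\subsection{Group actions on algebraic varieties}
The action of a finite group is analytically linearizable at a smooth fixed point. Hence the fixed locus of an automorphism of finite order of a smooth variety is smooth. Also, if a finite group acts faithfully on a normal variety, then the subgroup fixing a prime divisor pointwise is cyclic.

The next lemma is the equivariant form of the existence of Koll\'ar components.

\begin{lem}[\textit{cf.} {\cite[Lemma~1]{Xu14}}]\label{lem-kollar}
Let $(X,B)$ be a klt pair of dimension at least $2$. Let a finite group $G$ act faithfully on $X$, preserving $B$ and fixing a point $x$. Then there is a $G$-equivariant projective birational morphism $\pi\colon Y\to X$ such that
\begin{itemize}
\item $\pi$ is an isomorphism over $X\setminus\{x\}$, and $E=\pi^{-1}(x)$ is a prime divisor;
\item $-E$ is $\QQ$-Cartier and $\pi$-ample;
\item the pair $(Y,\pi_*^{-1}B+E)$ is plt.
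\end{itemize}
Moreover, $E$ carries a $G$-invariant boundary $B_E$ such that $(E,B_E)$ is log Fano.
\end{lem}

\begin{proof}
The pair $(X,B)$ is the log pullback of a klt pair on $X/G$ by \cite[Proposition~5.20]{KM98}. For that pair and the image of $x$, a morphism with the three listed properties exists by \cite[Lemma~1]{Xu14}. Let $Y$ be the normalization of its source in $\CC(X)$, and let $E$ be the reduced preimage of its exceptional divisor. Then $(Y,\pi_*^{-1}B+E)$ is plt, again by \cite[Proposition~5.20]{KM98}, so $E$ is normal. Since $E=\pi^{-1}(x)$ is connected, it is irreducible. It follows that $-E$ is $\QQ$-Cartier and $\pi$-ample. Finally, $K_Y+\pi_*^{-1}B+E$ is numerically a positive multiple of $E$ over $X$, so we may take $B_E$ to be the different.
\end{proof}

\subsection{Complexity}
If $N$ is a subgroup or a quotient of a finite abelian group $G$, then $e_i(N)$ divides $e_i(G)$ for all $i$. If $G=P\times H$ with $|P|$ and $|H|$ coprime, then $e_i(G)=e_i(P)e_i(H)$, and hence
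\begin{equation}\label{eq-coprime}
c(G)=c(P)+\sum_{i\geq1}\frac{1}{e_i(P)}\Big(1-\frac1{e_i(H)}\Big).
\end{equation}

\begin{lem}[{\cite[Lemma~3.1]{Lo26}}]\label{lem-subadditive}
For a subgroup $N$ of a finite abelian group $G$, we have $c(G)\leq c(N)+c(G/N)$.
\end{lem}

\begin{proof}
By induction on the rank of $G/N$, we may assume that $G/N$ is cyclic of order $m$. Then $e_{i+1}(G)\mid e_i(N)\mid e_i(G)$, so the intervals $[e_i(N),e_i(G)]\subset[1,\infty)$ have disjoint interiors. Their union $U$ satisfies $\int_U dx/x=\log m$. Since $1/x$ is decreasing,
\[
c(G)-c(N)=\int_U\frac{dx}{x^2}\leq\int_1^m\frac{dx}{x^2}=1-\frac1m.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-gap}
Let $P$ be a finite abelian group and $n$ an integer. Then $c'(P)>n-2$ if and only if $c(P)\geq n-1/e_1(P)$.
\end{lem}

\begin{proof}
Since $e_2(P)c'(P)$ is an integer, the first inequality is equivalent to $c'(P)\geq n-2+1/e_2(P)$. Now use $c(P)=c'(P)+2-1/e_1(P)-1/e_2(P)$.
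\end{proof}

\section{Groups of product type and of Calabi--Yau type}\label{sec-product}
In this section, we describe the groups with $c(G)\leq n$. That they act in dimension $n$ is known \cite[Proposition~1.7]{Lo26}, but we need their types as well. The following construction extends the Fermat examples of \cite{Lo24,LPZ25}.

\begin{example}\label{ex-fermat}
Let $n\geq2$, and let $G$ have rank $n+1$ with $\sum_{i=1}^{n+1}1/e_i=1$. Then $1/e_1$ is an integer multiple of $1/e_2$, so $e_1=e_2$. Put $w_i=e_1/e_i$, and consider
\[
X=\{x_0^{e_1}+x_1^{e_1}+x_2^{e_2}+\dots+x_{n+1}^{e_{n+1}}=0\}\subset\PP(1,w_1,\dots,w_{n+1}),\qquad S=X\cap\{x_0=0\}.
\]
The group $G$ acts faithfully on $X$, multiplying $x_i$ by $e_i$-th roots of unity for $i\geq1$. It preserves $S$, and $X/G\simeq\PP^n$.

Both $X$ and $S$ are quasi-smooth, and they are well formed because $w_1=w_2=1$. Since $\sum w_i=e_1$, adjunction gives $K_X+S\sim0$ and $K_S\sim0$. So $S$ has Gorenstein quotient singularities, which are canonical. The pair $(X,S)$ is locally the quotient of a smooth pair by a group acting freely in codimension~$1$, so it is plt. As $K_X+S$ is Cartier, every exceptional divisor has non-negative discrepancy with respect to $(X,S)$. Since $X\setminus S$ is smooth, $X$ is terminal. Thus $X$ is a $G\QQ$-Fano variety, and $G$ is of Calabi--Yau type.
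\end{example}

\begin{proposition}\label{prop-existence}
Let $n\geq1$, and let $G$ be a finite abelian group with $c(G)\leq n$. Then $G$ acts faithfully on a rationally connected variety of dimension $n$. If $n\geq2$, then $G$ is of product type or is as in Example~\ref{ex-fermat}.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=1$, then $G$ is cyclic or $(\ZZ/2)^2$, and it acts on $\PP^1$. Let $n\geq2$, and let $r$ be the rank of $G$. If $r\leq n$, then $G$ is a product of $n$ cyclic groups, so it is of product type.

If $r>n$, then $\sum_{i=1}^r1/e_i\geq r-n\geq1$. Let $k$ be the largest index with $\sum_{i=k}^r1/e_i\geq1$. The number $\sum_{i=k+1}^r1/e_i$ is less than $1$ and is an integer multiple of $1/e_k$. Hence $\sum_{i=k}^r1/e_i=1$. Put
\[
G_1=\prod_{i\geq k}\ZZ/e_i,\qquad G_2=\prod_{i<k}\ZZ/e_i,\qquad n_1=r-k\geq 1.
\]
Then $c(G_1)=n_1$ and $c(G_2)\leq n-n_1$. If $n_1<n$, then $G$ is of product type by induction. If $n_1=n$, then $G_2$ is trivial, and $G$ is as in Example~\ref{ex-fermat}.
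\end{proof}

\section{Group action on coherent sheaves}\label{sec-sheaves}
In this section, $p$ is a prime and $P$ is a finite abelian $p$-group.

\subsection{The structure sheaf}
The idea of bounding $P$ by means of $\chi(\OOO)$ comes from \cite{KZ24}. The computation below is modeled on Olson's group algebra argument \cite{Ol69} and on the representation of periodic functions by binomial coefficients modulo $p$; \textit{cf.}~\cite{Wi06}.

\begin{proposition}\label{prop-chi}
Let $P$ act faithfully on a smooth projective variety $V$ of dimension~$m$. If $c(P)>m$, then $p$ divides $\chi(\OOO_V)$. In particular, if $V$ is rationally connected, then $c(P)\leq m$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $P$, and put $q_i=e_i(P)$ and $e=q_1$. Choose rational functions $u_1,\dots,u_r$ on $V$ that are eigenvectors for a basis of the character group of $P$, the $i$-th character having order $q_i$. Then $f_i=u_i^{q_i}$ lies in $\CC(V)^P$. Let $Y$ be a smooth projective model of $\CC(V)^P$ on which
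\[
\divv f_i=\sum_j a_{ij}B_j
\]
for a simple normal crossing divisor $\sum B_j$. The normalization $V'$ of $Y$ in $\CC(V)$ is branched only along $\sum B_j$, so it has quotient singularities. These are rational, and hence $\chi(\OOO_V)=\chi(\OOO_{V'})$.

The eigenspaces of $P$ in $\CC(V)$ are $\CC(Y)\prod u_i^{x_i}$, where $0\leq x_i<q_i$. For $\varphi\in\CC(Y)^\times$, the function $\varphi\prod u_i^{x_i}$ is regular over an open subset of $Y$ if and only if $\divv\varphi+\sum(x_i/q_i)\divv f_i\geq0$ on that subset. Therefore,
\begin{equation}\label{eq-eigensheaves}
\chi(\OOO_V)=\sum_x\chi\Big(Y,\OOO_Y\Big(\sum_j\Big\lfloor\frac{\ell_j(x)}{e}\Big\rfloor B_j\Big)\Big),\qquad \ell_j(x)=\sum_i a_{ij}\frac{e}{q_i}x_i.
\end{equation}

The function $(k_j)\mapsto\chi(Y,\OOO_Y(\sum k_jB_j))$ is an integer-valued polynomial of degree at most~$m$. So it is an integral linear combination of the products $\prod_j\binom{k_j}{\nu_j}$ with $\sum\nu_j\leq m$. For an integer $\ell=ek+b$ with $0\leq b<e$, we have $(1+t)^\ell=(1+t^e)^k(1+t)^b$ in $\mathbb F_p[[t]]$. The coefficient of $t^{e\nu}$ in this series is $\binom{k}{\nu}$. Thus, modulo $p$, the sum \eqref{eq-eigensheaves} is a linear combination of coefficients of total degree at most $em$ of the power series
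\[
\Phi=\sum_x\prod_j(1+t_j)^{\ell_j(x)}
\]
over $\mathbb F_p$. Put $z_i=\prod_j(1+t_j^{e/q_i})^{a_{ij}}$. Since $q_i$ and $e/q_i$ are powers of $p$,
\[
\Phi=\prod_i(1+z_i+\dots+z_i^{q_i-1})=\prod_i(z_i-1)^{q_i-1}.
\]
Every term of $z_i-1$ has degree at least $e/q_i$. So every term of $\Phi$ has degree at least $\sum_i(q_i-1)e/q_i=e\,c(P)>em$. This proves the first claim. The second follows because $\chi(\OOO_V)=1$ for a rationally connected $V$.
\end{proof}

\subsection{Admissible subvarieties}
In this subsection, actions need not be faithful. By a \emph{$\Gamma$-sheaf} we mean a $\Gamma$-equivariant coherent sheaf. We start with a standard d\'evissage.

\begin{lem}\label{lem-devissage}
Let a finite abelian group $\Gamma$ act on a projective variety, and let $\FFF$ be a $\Gamma$-sheaf supported on a closed invariant subset $Z$. Choose one irreducible component $W$ of $Z$ in each $\Gamma$-orbit of components. Let $\Gamma_W$ be the stabilizer of $W$, and let $l_W$ be the length of $\FFF$ at the generic point of $W$. Then there are characters $\psi_{W,i}$ of $\Gamma_W$ such that, in the Grothendieck group of $\Gamma$-sheaves,
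\[
[\FFF]\equiv\sum_W\sum_{i=1}^{l_W}\big[\Ind_{\Gamma_W}^{\Gamma}(\OOO_W\otimes\psi_{W,i})\big]
\]
modulo classes of $\Gamma$-sheaves supported on nowhere dense subsets of $Z$.
\end{lem}

\begin{proof}
Filtering $\FFF$ by the powers of the ideal of $Z$, we may assume that it is a sheaf on the reduced scheme $Z$. The map from $\FFF$ to the direct sum of its restrictions to all components of $Z$ is an isomorphism at the generic points. This direct sum is $\bigoplus_W\Ind_{\Gamma_W}^\Gamma(\FFF|_W)$. So we may assume that $Z=W$ and $\Gamma=\Gamma_W$.

The generic stalk of $\FFF$ is spanned over $\CC$ by eigenvectors of $\Gamma$, so it has a $\CC(W)$-basis of eigenvectors. Thus it is equivariantly isomorphic to the generic stalk of some $\bigoplus_i\OOO_W\otimes\psi_{W,i}$. It remains to note the following fact.
\begin{itemize}
\item[$(*)$] Two $\Gamma$-sheaves on $W$ with equivariantly isomorphic generic stalks have the same class modulo torsion sheaves.
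\end{itemize}
Indeed, their quotients by torsion are subsheaves $\GGG_1,\GGG_2$ of one constant sheaf, and both $(\GGG_1+\GGG_2)/\GGG_i$ are coherent torsion sheaves.
\end{proof}

\begin{defin}
Let $P$ act on a variety $X$. For a subvariety $W\subset X$, let $I_W\subset P$ be the subgroup that fixes $W$ pointwise. We call $W$ \emph{admissible} if $W$ is $P$-invariant and $c(P/I_W)\leq\dim W$.
\end{defin}

By Lemma~\ref{lem-subadditive}, an admissible subvariety $W$ satisfies
\begin{equation}\label{eq-admissible}
c(I_W)\geq c(P)-\dim W.
\end{equation}

The next result combines Proposition~\ref{prop-chi} with the localization principle behind the coherent Lefschetz formula \cite{BFQ79}. Related fixed point theorems are proved in \cite{Ha19}.

\begin{proposition}\label{prop-trace}
Let $\Gamma=P\times\langle g\rangle$ act on a projective variety $X$, where $g$ has order $h$ prime to $p$. Let $\zeta$ be a primitive $h$-th root of unity. Let $\FFF$ be a $\Gamma$-sheaf such that $X^g\cap\Supp\FFF$ contains no admissible subvariety. Then
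\[
\tau(\FFF):=\sum_i(-1)^i\tr\big(g\mid\mathrm H^i(X,\FFF)\big)\in p\,\ZZ[\zeta].
\]
\end{proposition}

\begin{proof}
We use induction on $\dim\Supp\FFF$. The function $\tau$ is additive in exact sequences. By Lemma~\ref{lem-devissage}, we may assume that $\FFF=\Ind_{\Gamma_W}^\Gamma(\OOO_W\otimes\psi)$. The cohomology of this sheaf is induced from $\Gamma_W$. If $g\notin\Gamma_W$, then $\tau(\FFF)=0$. If $g\in\Gamma_W\neq\Gamma$, then $\tau(\FFF)$ is divisible by $[\Gamma:\Gamma_W]$, which is a positive power of $p$. So we may assume that $W$ is $\Gamma$-invariant. Then $\tau(\FFF)=\psi(g)\tau(\OOO_W)$.

Assume that $g$ acts non-trivially on $W$. Then some non-zero rational function on $W$ is an eigenvector of $\Gamma$ whose character $\theta$ satisfies $\theta(g)\neq1$. Multiplication by this function identifies the generic stalks of $\OOO_W\otimes\theta$ and $\OOO_W$. By $(*)$ and induction, $(1-\theta(g))\tau(\OOO_W)\in p\,\ZZ[\zeta]$. The element $1-\theta(g)$ divides $h$ in $\ZZ[\zeta]$, so it is invertible modulo $p$. Hence $\tau(\OOO_W)\in p\,\ZZ[\zeta]$.

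Assume that $g$ acts trivially on $W$. Then $W$ is not admissible, so $c(P/I_W)>\dim W$. Let $\rho\colon V\to W$ be an equivariant resolution. The sheaves $\rho_*\OOO_V/\OOO_W$ and $R^i\rho_*\OOO_V$ for $i>0$ are supported on proper closed subsets of $W$. By induction, $\tau(\OOO_W)\equiv\chi(\OOO_V)$ modulo~$p$. Now apply Proposition~\ref{prop-chi} to the action of $P/I_W$ on $V$.
\end{proof}

\begin{corollary}\label{cor-fixed}
Let $\Gamma$ and $X$ be as in Proposition~\ref{prop-trace}. If $\mathrm H^i(X,\OOO_X)=0$ for $i>0$, then $X^g$ contains an admissible subvariety.
\end{corollary}

\begin{proof}
We have $\tau(\OOO_X)=1\notin p\,\ZZ[\zeta]$.
\end{proof}

\begin{corollary}\label{cor-rank}
Let $P$ act on a projective variety $W$, and assume that no proper subvariety of $W$ is admissible. Then every $P$-sheaf $\FFF$ of rank $1$ on $W$ satisfies $\chi(\FFF)\equiv\chi(\OOO_W)\bmod p$.
\end{corollary}

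\begin{proof}
By Lemma~\ref{lem-devissage}, we have $[\FFF]\equiv[\OOO_W\otimes\psi]$ modulo torsion sheaves. Apply Proposition~\ref{prop-trace} with $g=1$ to these torsion sheaves.
\end{proof}

\section{Terminal singularities}\label{sec-terminal}
The second part of the following theorem replaces the classification of terminal threefold singularities in our argument.

\begin{thm}\label{thm-terminal}
Let $(X,B)$ be a klt pair. Let a finite abelian $p$-group $I$ act faithfully on $X$, preserving $B$ and fixing pointwise a subvariety $W$ of codimension $j\geq1$. Let $e$ be a power of $p$ divisible by the exponent of $I$.
\begin{enumerate}[\rm(1)]
\item We have $c(I)\leq j-1/e$.
\item If $X$ is terminal, $B=0$ and $j\geq2$, then $c(I)\leq j-2/e$.
\end{enumerate}
\end{thm}

\begin{proof}
If $j=1$, then $I$ is cyclic and (1) is clear. Let $j\geq2$. Cut $X$ by the preimages of $\dim W$ general hyperplane sections of $X/I$. This preserves the klt and terminal conditions \cite[Lemma~5.17]{KM98}. The resulting section meets $W$ in a non-empty finite set. Its component through a point $x$ of this set is $I$-invariant. By generality, this component meets the locus where $I$ acts freely. So we may assume that $\dim X=j$ and $W=\{x\}$.

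Let $\pi\colon Y\to X$ and $(E,B_E)$ be as in Lemma~\ref{lem-kollar}, and let $\bar I$ be the image of $I$ in the automorphism group of $E$. The kernel of $I\to\bar I$ is cyclic of order at most $e$. Since $E$ is rationally connected, Proposition~\ref{prop-chi} applied to an equivariant resolution of $E$ gives $c(\bar I)\leq j-1$. By Lemma~\ref{lem-subadditive},
\begin{equation}\label{eq-local}
c(I)\leq c(\bar I)+1-\frac1e\leq j-\frac1e.
\end{equation}
This proves (1).

Suppose that (2) fails. Since $e\,c(I)$ is an integer, equality holds throughout \eqref{eq-local}. So $c(\bar I)=\dim E$. By (1) applied to $(E,B_E)$, the subgroup of $\bar I$ fixing a proper subvariety $W'\subset E$ pointwise has complexity less than $\dim E-\dim W'$. By \eqref{eq-admissible}, no such $W'$ is admissible for $\bar I$, or equivalently for $I$. The quotient
\[
\FFF=\OOO_Y(E)/\OOO_Y
\]
is an $I$-sheaf of rank $1$ on $E$. Corollary~\ref{cor-rank} gives
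\begin{equation}\label{eq-one}
\chi(\FFF)\equiv\chi(\OOO_E)=1\bmod p.
\end{equation}

On the other hand, $K_Y=\pi^*K_X+aE$ with $a>0$, because $X$ is terminal. Choose a rational number $\eta$ with $0<\eta<\min(a,1)$. The pair $(Y,(1-\eta)E)$ is klt, and
\[
E-\big(K_Y+(1-\eta)E\big)=-\pi^*K_X-(a-\eta)E
\]
is $\pi$-ample. Theorem~\ref{thm-KV} gives $R^i\pi_*\OOO_Y(E)=0$ for $i>0$. We also have $R^i\pi_*\OOO_Y=0$ for $i>0$, since $X$ and $Y$ have rational singularities. Finally, $\pi_*\OOO_Y(E)=\pi_*\OOO_Y$, since $E$ is exceptional. Thus all cohomology groups of $\FFF$ vanish, which contradicts \eqref{eq-one}.
\end{proof}

\begin{remark}
For a terminal threefold point, part (2) excludes $(\ZZ/p)^4$ for odd $p$, as well as $(\ZZ/2)^5$ and $(\ZZ/4)^3\times\ZZ/2$. So an abelian $p$-group acting on such a point has rank at most $3$ or is isomorphic to $\ZZ/2^a\times\ZZ/2^b\times(\ZZ/2)^2$. These are exactly the $p$-groups in \cite[Theorem~7.3]{Lo24}.
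\end{remark}

\section{Group action on Fano varieties}\label{sec-fano}
The following notation is fixed for the whole section.

\begin{setting}\label{setting}
Let $X$ be a $G\QQ$-Fano variety of dimension $n\geq2$, where $G=P\times H$ is a finite abelian group and $P=G_p$. Put $e=e_1(P)$, and assume that
\[
c(P)\geq n-\frac1e.
\]
\end{setting}

Admissibility always refers to the action of $P$. Note that $P$ is non-trivial.

\begin{lem}\label{lem-divisors}
Let $W\neq X$ be an admissible subvariety of $X$. Then $W$ is a divisor, $I_W\simeq\ZZ/e$, and $c(P)=n-1/e$.
\end{lem}

\begin{proof}
Let $j$ be the codimension of $W$. By \eqref{eq-admissible},
\[
c(I_W)\geq c(P)-(n-j)\geq j-\frac1e.
\]
Theorem~\ref{thm-terminal}(2) gives $j=1$. Hence $I_W$ is cyclic of order at most $e$, and both inequalities are equalities.
\end{proof}

Assume now that $H$ is non-trivial. Let $C_1,\dots,C_m$ be its maximal cyclic subgroups, and put $h_i=|C_i|\geq2$. By Corollary~\ref{cor-fixed} and Lemma~\ref{lem-divisors}, a generator of $C_i$ fixes pointwise an admissible prime divisor $W_i$. In particular,
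\begin{equation}\label{eq-defect}
c(P)=n-\frac1e.
\end{equation}
The subgroup of $H$ that fixes $W_i$ pointwise is cyclic, so it equals $C_i$.

\begin{proposition}\label{prop-mass}
We have $\sum_{i=1}^m(1-1/h_i)<2$.
\end{proposition}

\begin{proof}
Let $f\colon X\to Z=X/H$ be the quotient map. The group $P$ acts on $Z$.

We first show that $Z$ has no admissible subvariety $T$ of codimension at least $2$. Suppose that it does. The group $H$ permutes the components of $f^{-1}(T)$ transitively, so their number is prime to $p$. Hence one of them, say $W$, is $P$-invariant. An element of $P$ that acts trivially on $T$ agrees on $W$ with an element of $H$. As their orders are coprime, it acts trivially on $W$. Thus $I_W=I_T$, and $W$ is admissible. This contradicts Lemma~\ref{lem-divisors}.

Write $K_X=f^*(K_Z+\Delta)$ by the Hurwitz formula. Then $(Z,\Delta)$ is log Fano. The prime divisors $B_i=f(W_i)$ are $P$-invariant. They are distinct, because the subgroups $C_i$ of the abelian group $H$ are distinct. Therefore,
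\[
\Delta\geq\sum_{i=1}^m\Big(1-\frac1{h_i}\Big)B_i.
\]
The pullback of a $P$-invariant Weil divisor on $Z$ is $G$-invariant. So every $P$-invariant Weil divisor on $Z$ is $\QQ$-Cartier and numerically proportional to the ample divisor $-(K_Z+\Delta)$. In particular, $K_Z$ is $\QQ$-Cartier and $Z$ is klt. Let $B$ be one of the $B_i$ of smallest degree.

Suppose that $\sum(1-1/h_i)\geq2$. Then $\Delta-kB$ is nef for $k=1,2$, so
\[
-kB-K_Z=-(K_Z+\Delta)+(\Delta-kB)
\]
is ample. By Theorem~\ref{thm-KV}, the sheaves $\OOO_Z(-B)$ and $\OOO_Z(-2B)$ have no higher cohomology. They have no non-zero global sections either. Since $\chi(\OOO_Z)=1$, we get
\[
\chi(\OOO_B)=1,\qquad\chi\big(\OOO_Z(-B)/\OOO_Z(-2B)\big)=0.
\]
But $\OOO_Z(-B)/\OOO_Z(-2B)$ is a $P$-sheaf of rank $1$ on $B$, and no proper subvariety of $B$ is admissible. This contradicts Corollary~\ref{cor-rank}.
\end{proof}

\begin{corollary}\label{cor-klein}
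The group $H$ is cyclic or isomorphic to $(\ZZ/2)^2$.
\end{corollary}

\begin{proof}
Assume that $H$ is not cyclic. Then it surjects onto $(\ZZ/\ell)^2$ for some prime $\ell$. The images of the $C_i$ are cyclic and cover $(\ZZ/\ell)^2$, so $m\geq\ell+1$. Proposition~\ref{prop-mass} gives $m\leq3$. Hence $\ell=2$, $m=3$, and the $C_i$ map onto the three subgroups of order $2$. The preimage in $H$ of a non-zero element of $(\ZZ/2)^2$ is then contained in a single $C_i$. So each $C_i$ has index $2$ in $H$. Proposition~\ref{prop-mass} now reads $3(1-2/|H|)<2$, which forces $|H|=4$.
\end{proof}

\begin{lem}\label{lem-klein}
If $H\simeq(\ZZ/2)^2$, then $e_2(P)=e$.
\end{lem}

\begin{proof}
Suppose that $e_2(P)<e$. Then the subgroup $(e/p)P$ has order $p$, and it lies in every cyclic subgroup of $P$ of order $e$. By Lemma~\ref{lem-divisors}, its generator $\sigma$ fixes $W_1$ and $W_2$ pointwise. Since $G$ is abelian, $\sigma$ also fixes pointwise the $G$-orbits $D_1$ and $D_2$ of these divisors.

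The divisors $D_1$ and $D_2$ are $G$-invariant, so they are $\QQ$-Cartier and ample. They have no common component, because $C_1\neq C_2$. Hence $D_1\cap D_2$ is non-empty of codimension $2$, and $X$ is smooth at a general point of it. At this point, the fixed locus of $\sigma\neq1$ is smooth and contains two distinct prime divisors. This is impossible.
\end{proof}

\begin{proposition}\label{prop-fano}
In Setting~\ref{setting}, we have $c(G)\leq n$.
\end{proposition}

\begin{proof}
If $H$ is trivial, apply Proposition~\ref{prop-chi} to an equivariant resolution of $X$. If $H$ is non-trivial and cyclic, then \eqref{eq-coprime} and \eqref{eq-defect} give $c(G)=n-1/(e|H|)$. Otherwise, $H\simeq(\ZZ/2)^2$ and $e_2(P)=e$ by Corollary~\ref{cor-klein} and Lemma~\ref{lem-klein}. Then the same two formulas give $c(G)=n$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\begin{proposition}\label{prop-key}
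Let $X$ be a rationally connected variety of dimension $n\geq1$, and let $G\subset\Bir(X)$ be a finite abelian group. If $c'(G_p)>n-2$ for some prime $p$, then $c(G)\leq n$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, the group $G$ is cyclic or $(\ZZ/2)^2$, so $c(G)\leq1$. Let $n\geq2$, and put $P=G_p$. By Lemma~\ref{lem-gap}, the hypothesis says that $c(P)\geq n-1/e_1(P)$.

By Section~\ref{subsec-mfs} and Proposition~\ref{prop-fano}, we may assume that there is a $G$-equivariant fibration $X\to Z$ with $0<k=\dim Z<n$, whose base and general fiber $F$ are rationally connected. It gives an exact sequence
\[
0\longrightarrow G_F\longrightarrow G\longrightarrow G_Z\longrightarrow0,
\]
where $G_F$ acts faithfully on $F$ and $G_Z$ acts faithfully on $Z$. Let $P_F$ and $P_Z$ be their Sylow $p$-subgroups. Proposition~\ref{prop-chi} gives $c(P_F)\leq n-k$ and $c(P_Z)\leq k$. By Lemma~\ref{lem-subadditive},
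\[
c(P_F)\geq c(P)-k\geq n-k-\frac1{e_1(P_F)},\qquad c(P_Z)\geq c(P)-(n-k)\geq k-\frac1{e_1(P_Z)}.
\]
By Lemma~\ref{lem-gap}, the induction hypothesis applies to both actions. Hence $c(G)\leq c(G_F)+c(G_Z)\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $c'(G_p)\leq n-2$, then the left-hand side is less than $n$. Otherwise, $c(G)\leq n$ by Proposition~\ref{prop-key}, and the left-hand side is at most $c(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-classification}]
The implication $(2)\Rightarrow(3)$ and the last assertion follow from Proposition~\ref{prop-existence}. The implication $(3)\Rightarrow(1)$ is clear. We prove $(1)\Rightarrow(2)$.

In case (a), we have $e_i(G)=e_i(G_p)$ for $i\geq3$, so Theorem~\ref{thm-main} says that $c(G)\leq n$. Case (b) is Proposition~\ref{prop-key}.

Choose a prime $p$ for which $G_p$ has the same rank as $G$. In case (c), we have $c'(G_p)\geq(2n-3)/2>n-2$, so (b) holds. In case (d), we may assume that the rank is at least $n+1$, since otherwise $c(G)<n$. Then $p\geq n$, and
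\[
c'(G_p)\geq(n-1)\Big(1-\frac1n\Big)>n-2.
\]
So (b) holds again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-local}]
Let $G$ act faithfully on a klt $n$-fold with a fixed point, and let $E$ be as in Lemma~\ref{lem-kollar}. The image $\bar G$ of $G$ in the automorphism group of $E$ again satisfies (a), and the kernel of $G\to\bar G$ is cyclic. Theorem~\ref{thm-main} gives $c(\bar G)\leq n-1$, so $c(G)<n$ by Lemma~\ref{lem-subadditive}.

Conversely, let $c(G)<n$, and let $r$ be the rank of $G$. Take general linear forms $l_1,\dots,l_r$ on $\CC^n$, and put $\Delta=\sum(1-1/e_i)\divv l_i$. The blow-up of the origin is a log resolution of $(\CC^n,\Delta)$, and its exceptional divisor has log discrepancy $n-c(G)>0$. So the pair is klt. Let $X$ be the normalization of $\CC^n$ in the extension generated by the roots $l_i^{1/e_i}$. It is a Galois cover with group $G$, and it is klt by \cite[Proposition~5.20]{KM98}. All points of $X$ over the origin have the same stabilizer. It contains the inertia group of each hyperplane $\{l_i=0\}$, so it is all of $G$.
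\end{proof}

\begin{remark}\label{rem-limits}
By Proposition~\ref{prop-key}, a counterexample to Question~\ref{question} must satisfy $c'(G_p)\leq n-2$ for every $p$. For $n=2$, this forces the rank to be at most $2$, so we recover Blanc's list. For $n=3$, it leaves only groups of rank $4$ with $e_4=2$ and $e_3\equiv2\bmod4$. For those, Theorem~\ref{thm-known} is still needed.

Once $c'(G_p)\leq n-2$, Lemma~\ref{lem-divisors} is no longer available, and admissible subvarieties of codimension $2$ may occur. An element of $H$ that fixes such a subvariety need not contribute to the branch divisor of $X\to X/H$. We have no analogue of Proposition~\ref{prop-mass} for these elements.
\end{remark}

\end{document}
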